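\documentclass{article}
\usepackage{amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}
\newenvironment{proof}{\par\noindent {\bf Proof.}\rm}%
{\mbox{}\hfill\rule{0.5em}{0.809em}\par}

\begin{document}

\title{Flow number of signed graphs with small edge cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Bouchet's $6$-flow conjecture for a class of cubic signed graphs that may have any number of edge cuts of size one and two. The only requirement is that every bridgeless unbalanced part, separated from an unbalanced remainder by at most four edges, contains an unbalanced part separated by at most two edges. The bound $6$ is attained in this class.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and may have loops and parallel edges. In a {\em signed graph} $G$, each edge is either positive or negative. An orientation directs each of the two ends of an edge towards or away from its vertex. A positive edge has one end of each kind, and the two ends of a negative edge are of the same kind. Let $f$ map $E(G)$ to an abelian group. The {\em outflow} at an end of an edge $e$ is $f(e)$ if this end is directed away from its vertex, and $-f(e)$ otherwise. The sum of the outflows at a vertex $v$ is denoted by $\partial f(v)$, and $f$ is a {\em flow} if $\partial f=0$. An integer flow with $1\le |f(e)|\le k-1$ for all $e$ is a {\em nowhere zero $k$-flow}. The least such $k$ is the {\em flow number} $\Phi(G)$, and $G$ is {\em flow-admissible} if some such $k$ exists.

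To {\em switch} at a vertex is to reverse all edge ends at that vertex, which changes the sign of each non-loop edge there. Flows are unaffected by switching. A circuit is {\em unbalanced} if it has an odd number of negative edges. A signed graph is {\em unbalanced} if it contains such a circuit. Otherwise it is {\em balanced}, and can be switched to have positive edges only.

The main open problem on flows in signed graphs was posed by Bouchet \cite{Bou83}.

\begin{itemize}
\item {\bf $6$-Flow Conjecture}: $\Phi(G)\le 6$ for every flow-admissible signed graph $G$.
\end{itemize}

It contains Seymour's $6$-flow theorem \cite{Sey81} as the balanced case, and it suffices to prove it for cubic graphs (cf. \cite{Nur26}).

Under high edge connectivity, much smaller values are enough. Raspaud and Zhu \cite{RZ11} obtained the bound $4$ for $4$-edge connected signed graphs. Zhu \cite{Zhu12} obtained circular $(2+\frac1k)$-flows in $(12k-1)$-edge connected signed graphs, under a necessary condition on the signs, by first finding a modulo flow and then converting it to an integer flow. When small cuts are present, the conversion is the hard step. Without connectivity assumptions, Bouchet's bound $216$ was lowered to $30$ by Z\'yka \cite{Zyk87}, to $11$ by DeVos, Li, Lu, Luo, Zhang and Zhang \cite{DLLLZZ}, to $9$ by Han, Li, Luo and Zhou \cite{HLLZ}, and to $8$ by Echeverr\'{\i}a and Henderschedt \cite{EH26}. The bound $8$ had been proved for $3$-edge connected signed graphs by DeVos, Nurse and \v{S}\'amal \cite{DNS25}, so the new difficulty in \cite{EH26} is the presence of cuts of size one and two. These are handled there with the help of the values $\pm6$, which a $6$-flow cannot use.

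The conjectured bound is known for some special classes, such as series-parallel graphs \cite{KR16}. The closest result to ours is that of Nurse \cite{Nur26}, who proved it for cyclically $5$-edge connected cubic graphs. This paper extends her theorem to graphs with cuts of size one and two.

For $X\subseteq V(G)$, let $\delta(X)$ be the set of edges with exactly one end in $X$, and let $d(X)=|\delta(X)|$. We call $X$ a {\em $k$-side} if $d(X)\le k$ and both $G[X]$ and $G-X$ are unbalanced. We call $X$ {\em bridgeless} if $G[X]$ is connected and has no bridge.

\begin{theorem}
\label{main}
Let $G$ be a connected flow-admissible cubic signed graph. If every bridgeless $4$-side of $G$ contains a $2$-side, then $\Phi(G)\le 6$.
\end{theorem}

A cyclically $5$-edge connected cubic graph has no $4$-side, so Nurse's theorem is a special case. The following consequence has no degree or connectivity assumption.

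\begin{cor}
\label{digons}
Let $G$ be obtained from an arbitrary all-positive graph by adding negative loops, and by adding one parallel negative edge to each of some edges. If $G$ is flow-admissible, then $\Phi(G)\le 6$.
\end{cor}

The bound is sharp in both statements (cf. \cite{SS15}). Take a circuit of length $2n$, where $n\ge3$ is odd, and add a parallel negative edge to every second edge. If a parallel pair carries $x$ and $y$, then the two edges next to it carry $\pm(x+y)$ and $\pm(x-y)$. These have the same parity and different absolute values. As $n$ is odd, the $n$ single edges need three absolute values of the same parity, so one of them is at least $5$.

Theorem \ref{main} does not settle the conjecture, and it does not lower the general bound $8$. It shows that every cubic counterexample has a bridgeless unbalanced part behind a cut of size three or four, with no unbalanced part behind a cut of size at most two inside it.

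Two ingredients of the proof come from earlier work. Building a $Z_6$-flow by removing circuits goes back to \cite{Sey81}, and we use it in the form of the waterings of \cite{DLLLZZ}. Converting a $Z_6$-flow to a $6$-flow by means of a matching is the method of \cite{Nur26}. It is developed further in \cite{EH26}, where minimal sides of cuts of size at most two are also treated separately. The new idea is to make as many of these minimal sides as possible carry the residues $\pm1$ and $3$ on their two boundary edges. Such a side accepts every choice of integer representatives. The remaining minimal sides then lie on too few circuits to obstruct the matching.

\section{Cells and $Z_6$-flow}

In this section $G$ is a connected, unbalanced, flow-admissible cubic signed graph. The hypothesis of Theorem \ref{main} is not needed here.

A {\em flow on $X\subseteq V(G)$} is a mapping $f$, defined on the edges with at least one end in $X$, such that $\partial f(v)=0$ for all $v\in X$. If $G[X]$ is balanced, we may switch so that it is all-positive, and then the outflows from $X$ along $\delta(X)$ add up to $0$. Since $G$ is flow-admissible, it follows that $G[X]$ is unbalanced whenever $d(X)=1$.

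The elements $1,3,5$ of $Z_6$ are called {\em odd} and the others {\em even}. A {\em watering} of $X$ is a nowhere zero $Z_6$-flow on $X$ which is even on $\delta(X)$. The next lemma is a simple version of a lemma in \cite{DLLLZZ}.

\begin{lemma}
\label{water}
Every $X\subseteq V(G)$ has a watering.
\end{lemma}
\begin{proof}
We use induction on $|X|$, the empty set being trivial. Suppose $X$ splits into two non-empty sets joined by at most one edge. Take a watering of each, and negate one of them if they disagree on that edge. So assume $X$ is bridgeless. If $G[X]$ has no edge, then $X$ is a single vertex, and we give its three edges outflow $2$.

Otherwise we choose a circuit $C$ in $G[X]$. If $G[X]$ is unbalanced, let $C$ be unbalanced. If $G[X]$ is balanced, then $\delta(X)$ contains two edges $e_1,e_2$. As $G$ is cubic, their ends in $X$ are distinct and $G[X]$ is $2$-connected. Let $C$ pass through these two ends.

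Take a watering of $X\setminus V(C)$. Give the value $2$ to each edge outside $C$ that has an end on $C$ and has no value yet. Switch so that $C$ has at most one negative edge. Let $s$ be the total outflow at the vertices of $C$ along edges not in $C$. Then $s$ is even.

If $C$ is unbalanced, give its negative edge an odd value whose two outflows add up to $-s$. This is possible since every even element of $Z_6$ is twice an odd element. If $C$ is balanced, choose the values of $e_1,e_2$ in $\{2,4\}$ so that $s=0$, and give one edge of $C$ the value $1$. In both cases the equations $\partial f=0$ on $V(C)$ are consistent and determine the other values on $C$. These values are odd, and hence non-zero.
\end{proof}

\bigskip
A {\em cell} is an inclusion-wise minimal $2$-side. A cell $X$ is a {\em $1$-cell} or a {\em $2$-cell} according to the value of $d(X)$. By minimality, every proper subset $Y$ of a cell with $d(Y)\le2$ induces a balanced subgraph.

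\begin{lemma}
\label{cells}
Every cell is bridgeless, and distinct cells are disjoint.
\end{lemma}
\begin{proof}
Let $X$ be a cell. By minimality $G[X]$ is connected. Suppose a bridge splits $X$ into $Y_1$ and $Y_2$. Then $d(Y_1)+d(Y_2)\le4$. Neither term is $1$, for that set would be unbalanced. So both terms are $2$ and both sets are balanced. But then $G[X]$ is balanced, a contradiction.

Suppose two distinct cells $X,X'$ meet. Since both are bridgeless, at least two edges join $X\cap X'$ to $X\setminus X'$, and at least two join it to $X'\setminus X$. These edges make up $\delta(X')$ and $\delta(X)$ respectively, so $X\cup X'=V(G)$. Thus $V(G)\setminus X$ is a $2$-side properly contained in $X'$, a contradiction.
\end{proof}

\bigskip
Let $f$ be a nowhere zero $Z_6$-flow. We say a cell $X$ is {\em absorbing} for $f$ if it is a $1$-cell, or if it is a $2$-cell and the two values of $f$ on $\delta(X)$ are $3$ and $\pm1$. Note that the value on a bridge is even. So in either case, exactly one edge of $\delta(X)$ has a value not divisible by $3$.

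\begin{lemma}
\label{fill}
Let $X$ be a $2$-cell. Any assignment of $3$ to one edge of $\delta(X)$ and of $1$ or $-1$ to the other extends to a nowhere zero $Z_6$-flow on $X$. Moreover, the two ends of $\delta(X)$ in $X$ are joined in $G[X]$ by paths of both signs.
\end{lemma}
\begin{proof}
Let $u_1,u_2$ be the ends of $\delta(X)$ in $X$. They are distinct and $G[X]$ is $2$-connected. Let $P$ be a $u_1u_2$-path in $G[X]$. An {\em ear} of $P$ is a path in $G[X]$ that meets $P$ only in its two ends and forms an unbalanced circuit with a subpath of $P$. Join $u_1,u_2$ to an unbalanced circuit of $G[X]$ by two disjoint paths. Together with one arc of the circuit they form a path $P$, and the other arc is an ear. This also proves the last statement.

Choose $P$ and an ear $L$ with $L$ as short as possible. Let $x,y$ be the ends of $L$. Suppose $L$ is not a single edge, and let $Y$ be the vertex set of the component of $G[X]-V(P)$ containing its interior. We claim that $d(Y)=2$.

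If not, there is a path $Q$ from an interior vertex $z$ of $L$ to a vertex $w$ of $P$ which is otherwise disjoint from $P\cup L$. As $G$ is cubic, $w\ne x,y$. Suppose $w$ lies between $x$ and $y$ on $P$. Then one of the circuits $xPwQzLx$ and $wPyLzQw$ is unbalanced, by symmetry the first. Replace $wPy$ by $wQzLy$ in $P$. Suppose instead that $w$ is not between $x$ and $y$, say $y$ is between $x$ and $w$. Replace $yPw$ by $yLzQw$ in $P$. In both cases $xLz$ is a shorter ear of the new path, a contradiction. Hence $d(Y)=2$, and so $G[Y]$ is balanced.

Take a watering of $X\setminus V(P)$, and give every chord of $P$ the value $2$. Switch so that $P$, and $G[Y]$ if it is defined, are all-positive. Let $s$ be the total outflow at the vertices of $P$ along edges outside $E(P)\cup\delta(X)$. Either $L$ is a negative chord, or exactly one edge of $\delta(Y)$ is negative. So the two ends of $L$ together contribute a non-zero even element to $s$. By negating the value on $L$, or the flow on $Y$, we can therefore arrange that $s\ne0$.

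Now give the required edge of $\delta(X)$ the value $3$, and determine the values along $P$ from the equations $\partial f=0$. All these values are odd, and the other edge of $\delta(X)$ receives $\pm(3+s)\in\{1,-1\}$. Negating the whole flow gives the other sign.
\end{proof}

\bigskip
An {\em even subgraph} of $G$ is a union of disjoint circuits. It {\em crosses} a cell $X$ if it contains an edge of $\delta(X)$. In this case $X$ is a $2$-cell, and the even subgraph contains both edges of $\delta(X)$.

\begin{theorem}
\label{modular}
For every even subgraph $F$ of $G$, there is a nowhere zero $Z_6$-flow in $G$ for which all the cells crossed by $F$, with at most one exception, are absorbing.
\end{theorem}
\begin{proof}
Discard the circuits of $F$ that cross no cell. By Lemma \ref{water} we may assume that some circuit $Z_0$ remains. If $Z_0$ crosses an odd number of cells, declare one of them to be exceptional. If this is the only cell crossed by $Z_0$, use Lemma \ref{fill} to reroute $Z_0$ inside it so that $Z_0$ is unbalanced.

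Contract each non-exceptional cell crossed by $F$ to a vertex of degree $2$, called a {\em node}. Let $U$ be the set of vertices that are not nodes. Now $Z_0$ either has a positive even number of nodes, or has no node and is unbalanced.

A {\em tour} is a family of disjoint circuits of the contracted graph that covers all nodes and includes $Z_0$, and in which every circuit other than $Z_0$ contains a node. So $F$ is a tour. The {\em segments} of a tour are the components left when its nodes are deleted. They are paths, except that $Z_0$ itself is a segment if it has no node. Suppose even values are given on the edges outside a tour that have an end on a path segment $P$. Switch so that $P$ is all-positive, and let $s(P)$ be the total outflow at the vertices of $P$ along these edges. This element is well defined up to sign.

\begin{claim}
\label{route}
Let $F$ be a tour, and let $R\subseteq U\setminus V(Z_0)$ contain no component of $G[U]$. Suppose each segment of $F$ is contained in $R$ or disjoint from $R$. Then there are a tour $F'$, differing from $F$ only on edges of $G[R]$, and a nowhere zero mapping $f$ to $Z_6$, defined on the edges outside $F'$ with an end in $R$, such that the following hold.
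\begin{enumerate}
\item $\partial f(v)=0$ for every $v\in R$ not on $F'$.
\item $f$ is even on every edge that leaves $R$ or has an end on $F'$.
\item Every circuit of $F'$ meeting $R$ has a segment $P$ in $R$ with $s(P)\ne0$.
\end{enumerate}
\end{claim}
\begin{proof}
We use induction on $|R|$. If $R$ contains no segment, apply Lemma \ref{water}. Assume that it contains one.

\medskip
\noindent{\em Case 1: some circuit of $F$ has two segments in $R$.}
Let $P$ be one of them. Apply the induction hypothesis to $R\setminus V(P)$, and give the value $2$ to the edges at $P$ that still need a value. The circuit of $F'$ through $P$ agrees with the old circuit until it enters $R\setminus V(P)$. In particular it meets that set, so (3) holds for it.

\medskip
\noindent{\em Case 2: Case 1 fails, and $R$ splits into non-empty sets $R_1,R_2$ joined by at most one edge, which is not in $F$.}
No circuit of $F$ meets both sets, and this remains true after a rerouting inside either of them. Apply the induction hypothesis to $R_1$ and then to $R_2$. If the two mappings disagree on the joining edge, negate the second.

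\medskip
\noindent{\em Case 3: $G[R]$ is connected and all its bridges are in $F$.}
As $R$ is not a component of $G[U]$, some edge $e$ joins a vertex $v\in R$ to $U\setminus R$. This edge is not in $F$. We first show that we may assume $v$ is on $F$.

Suppose it is not. Then $v$ is incident with an edge $e'$ of a $2$-connected block $B$ of $G[R]$. The block $B$ contains a vertex of $F$, since either $B=G[R]$ or $B$ contains an end of a bridge. As $G$ is cubic, $B$ contains an edge of $F$. So some circuit of $G[R]$ contains both $e'$ and an edge of $F$.

Let $T$ be the set of vertices of $R$ with exactly one edge to a node. Call an edge set of $G[R]$ a {\em $T$-forest} if it contains no circuit and its vertices of odd degree are exactly those of $T$. The edges of $F$ in $G[R]$ form a non-empty $T$-forest. Consider the binary matroid represented by the incidence vectors of the edges of $G[R]$ together with the incidence vector $t$ of $T$. Its circuits through $t$ are the sets $J\cup\{t\}$, where $J$ is a $T$-forest. In a matroid, lying in a common circuit is a transitive relation on distinct elements (cf. \cite{Oxley}). Hence some $T$-forest $J$ contains $e'$. Replacing the edges of $F$ in $G[R]$ by $J$ gives a tour through $v$.

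So let $P$ be the segment containing $v$. If its circuit has another segment in $R$, we are in Case 1. Otherwise apply the induction hypothesis to $R\setminus V(P)$, which leaves that circuit unchanged. Give the value $2$ to the edges at $P$, other than $e$, that still need a value. Finally choose $f(e)\in\{2,4\}$ so that $s(P)\ne0$.
\end{proof}

\bigskip
Form a bipartite graph on the circuits of $F$ and the components of $G[U]$, in which a circuit is adjacent to the components containing its segments. It is connected because $G$ is. Take a breadth-first search tree rooted at $Z_0$. From each component of $G[U]$ delete the segments of its parent circuit, and let $R$ be the set of vertices that remain. Then $R$ satisfies the assumptions of Claim \ref{route}. Moreover, every circuit of $F$ other than $Z_0$ meets $R$, since it keeps its segments in its parent component.

Let $F'$ and $f$ be given by the claim, and give the value $2$ to all remaining edges outside $F'$. Every circuit of $F'$ other than $Z_0$ meets $R$, and so has a segment with $s(P)\ne0$.

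It remains to put odd values on $F'$. If $Z_0$ has no node, it is unbalanced and we treat it as in Lemma \ref{water}. Consider a circuit with nodes, and fix a direction around it. Each segment $P$ is entered from a node by a {\em first} edge and left by a {\em last} edge. An edge between two nodes is counted as a segment with $s(P)=0$, whose first and last edges coincide. Any odd value on the first edge extends uniquely along $P$ to the last edge, and all the values obtained are odd.

Say an edge has {\em type A} if its value is $3$, and {\em type B} if its value is $\pm1$. If $s(P)=0$, then the first and last edges have the same type. If $s(P)\ne0$, then the three possible assignments give the types AB, BA and BB. We want the two edges at each node to have different types.

Suppose the circuit has a segment $P$ with $s(P)\ne0$. Require the last edge of $P$ to have type B. Go around the circuit, and start each subsequent segment with the type opposite to the one just reached. On returning to $P$, its first edge is required to have a certain type. Both AB and BB are available, so this can be met. If the circuit has no such segment, then it is $Z_0$ and has an even number of nodes. We use AA and BB alternately.

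Finally, Lemma \ref{fill} extends the flow into each contracted cell, and these cells are absorbing.
\end{proof}

\section{Flow number}

We now convert $Z_6$-flows to integer flows. Let $G$ be a connected flow-admissible cubic signed graph, let $X\subseteq V(G)$, and let $f$ be a nowhere zero $Z_6$-flow on $X$. We construct a weighted graph $H=H(X,f)$.

Represent each outflow at a vertex of $X$ by an integer in $\{1,\ldots,5\}$, called its {\em weight}. The three weights at a vertex add up to $6$ or $12$. Switch at the vertices where the sum is $12$, so that it becomes $6$ everywhere. The two ends of a negative edge of $G[X]$ have the same weight, which we give to the edge. The two ends of a positive edge have weights $w$ and $6-w$. We subdivide such an edge, and give these weights to its two halves. The edges of $\delta(X)$ are kept, with their weights, as {\em pendant edges} having only one end. In the resulting graph $H$ the total weight at every vertex is $6$, where loops count twice.

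Suppose $M$ is a set of non-loop edges, possibly including pendant ones, that covers each vertex of $H$ exactly once. Give each edge $e$ the outflow $w(e)-6$ if $e\in M$, and $w(e)$ otherwise. The outflows add up to $0$ at every vertex, including the subdividing vertices. So $M$ yields an integer flow on $X$, congruent to $f$, with all absolute values in $\{1,\ldots,5\}$. We call such a flow a {\em lift} of $f$.

A graph is {\em factor-critical} if deleting any one vertex leaves a graph with a perfect matching. We use two standard facts (cf. \cite{LP86}). First, a factor-critical graph with more than one vertex is $2$-edge connected and contains an odd circuit. Second, by the Gallai--Edmonds theorem, a graph of even order with no perfect matching has a vertex set $S$ whose deletion leaves at least $|S|+2$ factor-critical components.

For $D\subseteq V(H)$, let $w(D)$ be the total weight of the edges leaving $D$, including pendant edges. This number is even. We call $D$ {\em light} if $H[D]$ is factor-critical and $w(D)\le4$.

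\begin{lemma}
\label{light}
Let $D$ be light and let $Y=D\cap V(G)$. Then $Y$ is bridgeless, $G[Y]$ is unbalanced, $d(Y)\le4$, and $H[D]$ is the subdivision of $G[Y]$ contained in $H$.
\end{lemma}
\begin{proof}
If $D$ is a single vertex, then it carries a negative loop and the statement is clear. Otherwise $H[D]$ is $2$-edge connected, so a subdividing vertex in $D$ has both neighbours in $D$. Conversely, a subdividing vertex with both neighbours in $D$ belongs to $D$, since it would otherwise contribute $6$ to $w(D)$. Hence $H[D]$ is the subdivision of $G[Y]$, and $d(Y)\le w(D)\le4$. An odd circuit of $H$ corresponds to an unbalanced circuit of $G$.
\end{proof}

\bigskip
Suppose we prescribe, for each $e\in\delta(X)$, an integer outflow $b(e)$ from $X$ that is congruent to the outflow of $f$ and satisfies $|b(e)|\le5$. Assume the edges of $\delta(X)$ have distinct ends in $X$. After the switching above, $b(e)$ is $w(e)$ or $w(e)-6$. Let $H_b$ be obtained from $H$ by deleting all pendant edges, and also the ends of those with $b(e)=w(e)-6$. A perfect matching of $H_b$ gives a lift with the prescribed outflows.

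Let $n(f)$ be the number of negative edges of $G[X]$ on which $f$ is odd. Adding up the weights at all vertices of $H$ gives $6|V(H_b)|\equiv 2n(f)+\sum_e b(e)\pmod 4$. Therefore
$$|V(H_b)|\equiv n(f)+\frac12\sum_{e\in\delta(X)}b(e)\pmod 2. \eqno(1)$$
The right-hand side is unchanged modulo $2$ by switching, because an even number of edge ends at each vertex carry odd values.

From now on, $G$ satisfies the hypothesis of Theorem \ref{main}.

\begin{lemma}
\label{absorb}
Suppose the cell $X$ is absorbing for $f$. Then any integer values on $\delta(X)$ that are congruent to $f$ and have absolute value at most $5$ extend to an integer flow on $X$ with all absolute values in $\{1,\ldots,5\}$.
\end{lemma}
\begin{proof}
Let $b$ denote the prescribed outflows. Since $X$ is absorbing, $\sum|b(e)|\le8$. Let $e_1$ be the unique edge of $\delta(X)$ whose value is not divisible by $3$.

Consider the spanning subgraph of $G[X]$ formed by the edges whose values are not divisible by $3$, and take its component containing the end of $e_1$. If this component were balanced, we could switch it to be all-positive and add the equations $\partial f=0$ over it modulo $3$. This would give $f(e_1)\equiv0\pmod 3$. So the component contains an unbalanced circuit $K$. Adding $3$ on the edges of $K$ gives another nowhere zero $Z_6$-flow on $X$, with the same values on $\delta(X)$ and the other parity of $n(f)$. By (1) we may thus assume that $|V(H_b)|$ is even, where $H=H(X,f)$.

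Suppose $H_b$ has no perfect matching. Then there is a set $S$ such that $H_b-S$ has at least $|S|+2$ factor-critical components. Suppose one of them, $D$, is light. By Lemma \ref{light}, $D\cap V(G)$ is a bridgeless $4$-side contained in $X$. It contains a $2$-side, so it equals $X$. Then $D=V(H)$, which is impossible as there are at least two components. Hence $w(D)\ge6$ for each of these components.

An edge leaving such a component ends in $S$, or is pendant, or ends at a deleted vertex. A pendant edge $e$ at an undeleted vertex has weight $|b(e)|$. If the end of $e$ was deleted, then the other edges at that vertex have total weight $|b(e)|$. Therefore
$$6(|S|+2)\le 6|S|+\sum_{e\in\delta(X)}|b(e)|\le 6|S|+8,$$
a contradiction.
\end{proof}

\bigskip
When $G$ has at most two cells, we follow the argument of \cite{Nur26} and start from the following theorem.

\begin{theorem}
\label{balanced}{\rm \cite{DLLLZZ}}
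Every flow-admissible signed graph has a nowhere zero $Z_6$-flow that is odd on an even number of negative edges.
\end{theorem}

\noindent{\bf Proof of Theorem \ref{main}.}
Assume first that $G$ has at most two cells. Let $f$ be given by Theorem \ref{balanced}, and let $H=H(V(G),f)$. By (1), $H$ has even order. Suppose it has no perfect matching, and take $S$ such that $H-S$ has at least $|S|+2$ factor-critical components $D$. Their values $w(D)$ are at least $2$ and add up to at most $6|S|$. So at least three of them are light. By Lemma \ref{light} they give three disjoint bridgeless $4$-sides, each containing a cell, a contradiction. Hence $f$ has a lift.

Assume now that $G$ has at least three cells. Let $F$ be an even subgraph crossing as many cells as possible, and let $f$ be given by Theorem \ref{modular}. Denote the exceptional cell, if there is one, by $X_0$. Let $\mathcal B$ consist of the $1$-cells and the cells other than $X_0$ that are crossed by $F$. All members of $\mathcal B$ are absorbing. Call a $2$-cell {\em idle} if $F$ does not cross it.

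We observe that $\mathcal B\ne\emptyset$. For this it suffices to show that, if there is no $1$-cell, then some even subgraph crosses two cells. If $G$ has no bridge, then it is $2$-connected, and some circuit crosses any two given cells. If $G$ has a bridge, then it has two disjoint bridgeless $1$-sides. Each of them properly contains a $2$-cell, and so contains a circuit crossing that cell.

Let $W$ be the set of vertices lying in no member of $\mathcal B$, and let $H=H(W,f)$. It is enough to find a lift of $f$ on $W$. Indeed, we can then choose arbitrary representatives of absolute value at most $5$ on the edges joining two members of $\mathcal B$, and apply Lemma \ref{absorb} to each member. So suppose there is no such lift.

If $X_0$ exists, let $e_0$ be an edge of $\delta(X_0)$ and let $x_0$ be its end in $X_0$. If $X_0$ does not exist, the conditions on $e_0$ and $x_0$ below are void.

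\begin{claim}
\label{idle}
No even subgraph of $G[W]$ that avoids $e_0$ crosses an idle cell.
\end{claim}
\begin{proof}
Such an even subgraph crosses none of the cells crossed by $F$. So its symmetric difference with $F$ would be an even subgraph crossing more cells than $F$.
\end{proof}

\begin{claim}
\label{barrier}
There are a set $S\subseteq V(H)$ and a family $\mathcal D$ of more than $|S|$ factor-critical components of $H-S$, none of which has a pendant edge.
\end{claim}
\begin{proof}
Remove the pendant edges from $H$. Add a complete graph on more than $|V(H)|$ new vertices, so that the total order is even, and join each new vertex to every vertex that had a pendant edge. A perfect matching of this graph would give a lift on $W$. So there is a set $S'$ whose deletion leaves at least $|S'|+2$ factor-critical components. There are at most $|V(H)|+1$ components, so some new vertex is not in $S'$. Its component contains all the new vertices outside $S'$, and all the vertices outside $S'$ that had a pendant edge. Discard this component and put $S=S'\cap V(H)$.
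\end{proof}

\bigskip
Let $\Gamma$ be the bipartite multigraph on $S\cup\mathcal D$ formed by the edges of $H$ between $S$ and the members of $\mathcal D$. By passing to a component of $\Gamma$, we may assume that $\Gamma$ is connected. Since $G$ is connected and $\mathcal B\ne\emptyset$, every component of $H$ has a pendant edge. Hence $S\ne\emptyset$.

Let $\ell$ be the number of light members of $\mathcal D$. Then $\ell\ge1$, as otherwise $6|\mathcal D|\le6|S|$. Delete the light members from $\Gamma$, and call the remaining components {\em regions}. Let $p$ be the number of regions.

Consider a region consisting of $S_i\subseteq S$ and $\mathcal D_i\subseteq\mathcal D$. Each member of $\mathcal D_i$ sends weight at least $6$ to $S_i$. As $\Gamma$ is connected, some light member also sends positive weight to $S_i$. Hence $6|S_i|>6|\mathcal D_i|$, that is, $|S_i|\ge|\mathcal D_i|+1$. Summing over the regions gives $|S|\ge|\mathcal D|-\ell+p$. Since $|\mathcal D|>|S|$, we obtain
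$$\ell\ge p+1. \eqno(2)$$

Let $D$ be a light member not containing $x_0$, and let $Y=D\cap V(G)$. The complement of $Y$ contains a member of $\mathcal B$. So by Lemma \ref{light}, $Y$ is a bridgeless $4$-side, and hence contains a cell. This cell is neither $X_0$ nor a member of $\mathcal B$, so it is idle. If it were a proper subset of $Y$, then a circuit of $G[Y]$ would cross it, contrary to Claim \ref{idle}. Thus $Y$ is itself an idle cell, and exactly two edges of $H$ leave $D$.

Form a multigraph $\Gamma'$ whose vertices are the regions. Each light member not containing $x_0$ is an edge of $\Gamma'$, possibly a loop, joining the regions that its two edges enter. Regions and light members correspond to disjoint connected subgraphs of $H$. So every circuit of $\Gamma'$ extends to a circuit of $G[W]$. Among the idle cells that are edges of $\Gamma'$, this circuit crosses exactly those on the given circuit of $\Gamma'$.

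Suppose some light member contains $x_0$. By (2), $\Gamma'$ has $p$ vertices and at least $p$ edges, so it has a circuit. The corresponding circuit of $G[W]$ avoids $x_0$ and crosses an idle cell, contrary to Claim \ref{idle}.

Suppose no light member contains $x_0$. Then $\Gamma'$ has at least $p+1$ edges, so it has two distinct circuits. Extend them to circuits $Q_1,Q_2$ of $G[W]$. Each of $Q_1$, $Q_2$ and their symmetric difference crosses an idle cell, and at least one of the three avoids $e_0$. This again contradicts Claim \ref{idle}.

Hence the lift on $W$ exists, and $G$ has a nowhere zero $6$-flow.
\hfill\rule{0.5em}{0.809em}

\bigskip
\noindent{\bf Proof of Corollary \ref{digons}.}
Fix a nowhere zero integer flow $g$ in $G$. Pair each negative non-loop edge with the positive edge to which it was added. As long as there is a vertex $v$ of degree at least $4$, move two edge ends from $v$ to a new vertex $v'$. If $v$ is incident with a pair or with a negative loop, choose the two ends at $v$ of that pair or loop. If afterwards $\partial g(v')\ne0$, add a positive edge $vv'$ carrying the difference. When all degrees are at most $3$, discard the components that are circuits and suppress the vertices of degree $2$. The discarded circuits are flow-admissible, and so have nowhere zero $2$-flows.

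The result is a flow-admissible cubic signed graph $G'$, and a nowhere zero $6$-flow in $G'$ yields one in $G$. Every negative edge of $G'$ is a loop or is parallel to a positive edge. A $4$-side of a component of $G'$ contains the ends of some negative edge, and these ends form a $2$-side. So Theorem \ref{main} applies to each component of $G'$.
\hfill\rule{0.5em}{0.809em}

\bigskip
The hypothesis of Theorem \ref{main} is used only to find a cell inside each light set. The argument does not extend directly to minimal sides of cuts of size three or four. The proof of Lemma \ref{absorb} needs all boundary values but one to be divisible by $3$. For a $2$-cell, this still allows the flow to enter with any odd value, and Theorem \ref{modular} depends on that freedom. For a side with three boundary edges it would force both odd values to be $3$. Finding a less restrictive absorbing condition for such sides is a natural next step towards Bouchet's conjecture.

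\end{document}
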